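\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The Ramanujan zeta function by residues]{Non-critical values of the Ramanujan zeta function by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rogers's integral formulas for $L(\Delta,k)$, $k\ge12$, which exhibit these numbers as periods in the sense of Kontsevich and Zagier. One residue calculation turns the Dirichlet series directly into an integral of an Eisenstein series. It takes the place of the Mellin transform, the modular involutions and the exchange of summation indices in the Rogers--Zudilin method.
\end{abstract}

\maketitle

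\section{Introduction}

\subsection{Background and previous results}
The Ramanujan zeta function \cite{Ra} is the Dirichlet series of the discriminant form:
\[
L(\Delta,s):=\sum_{n\ge1}\frac{\tau(n)}{n^s},\qquad
\Delta(z):=q\prod_{n\ge1}(1-q^n)^{24}=\sum_{n\ge1}\tau(n)q^n,\qquad q=e^{2\pi iz}.
\]
By Hecke's bound $\tau(n)=O(n^6)$, it converges absolutely for $\operatorname{Re}s>7$.

A real number is a \emph{period} if it is the value of an absolutely convergent integral of an algebraic function over a region cut out by polynomial inequalities, everything being defined over $\mathbb Q$ \cite{KZ}. Integrals of modular forms are brought to this shape with the help of the elliptic integral
\begin{equation}\label{F}
F(\alpha):=\frac2\pi\int_0^1\frac{\d v}{\sqrt{(1-v^2)(1-\alpha v^2)}}
\end{equation}
and the classical substitution \cite[Ch.~17]{Be}
\begin{equation}\label{sub}
u=\frac{F(1-\alpha)}{2F(\alpha)},\qquad
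\d u=\frac{-\d\alpha}{2\pi\alpha(1-\alpha)F(\alpha)^2},
\end{equation}
under which $u$ decreases from $\infty$ to $0$ as $\alpha$ increases from $0$ to $1$. Applied to the Mellin transform of $\Delta$, this handles the critical values $L(\Delta,1),\dots,L(\Delta,11)$, up to powers of $\pi$. For $L(\Delta,k)$ with $k\ge12$ it leaves $F$ in a denominator. That these values too are periods, up to powers of $\pi$, is a consequence of the work of Beilinson and of Deninger and Scholl; see \cite[\S3.4]{KZ}.

Rogers \cite{Ro} found explicit integrals for all $k\ge12$, using a method that he developed with Zudilin \cite{RZ,Zu}. He factors a combination of $\Delta$'s into two Eisenstein series, applies a modular involution to one factor, and expands the Mellin transform as a fourfold series of Bessel integrals. For each parity of $k$ he then exchanges two of the four indices by a change of variables, and applies another involution to identify the result. The method has since been used in \cite{SV,Br,BZ}, among other places. Brown \cite{Bro} relates non-critical $L$-values to double Eisenstein integrals in another way, through real-analytic Eisenstein series and the Rankin--Selberg method.

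\subsection{Main results}
We prove both theorems of \cite{Ro} by a more direct argument. The first concerns $k=12$.

\begin{theorem}[Rogers]\label{T12}
Let $p(x):=2+251x+876x^2+251x^3+2x^4$. Then
\begin{equation}\label{L12}
L(\Delta,12)=-\frac{128\pi^{11}}{8241\cdot11!}\int_0^1[F(x)F(1-x)]^5\,\frac{p(x)}{1-x}\,\log x\,\d x.
\end{equation}
\end{theorem}

The second, Theorem \ref{main} below, gives a double integral for every $k\ge12$. It implies that $L(\Delta,k)$ is a period (Corollary \ref{period}).

We keep Rogers's factorization, but we do not take its Mellin transform. Its Dirichlet series contains an alternating sum, and we evaluate that sum by residues against $1/\sinh\pi t$. After rescaling $t$, the lattice sum of an Eisenstein series appears in the integrand. This is the formula for even $k$. The formula for odd $k$ is the same identity integrated by parts.

The summation device is the classical alternating Abel--Plana formula \cite{Li}. Residues are also used to integrate lattice sums term by term in Kohnen and Zagier's work on critical values \cite{KoZ}, and the idea of rescaling an integration variable by a summation index is taken from \cite{RZ}. We have not found the present derivation in the literature.

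\section{A residue formula and the value $L(\Delta,12)$}

Throughout, \emph{the indices $b$, $m$, $r$ run over the positive odd integers}. We put
\[
\varepsilon(s):=1+24\cdot2^{-s}+2^{11-2s},\qquad
E_j(z):=1+\frac{2}{\zeta(1-j)}\sum_{a,n\ge1}n^{j-1}q^{an}\quad(j\ge2\text{ even}).
\]
The first lemma is Rogers's factorization. We prove it as he does, by the valence formula; the coefficients needed can be checked by hand.

\begin{lemma}\label{factor}
We have
\begin{equation}\label{prod}
\Delta(z)+24\Delta(2z)+2^{11}\Delta(4z)
=\Bigl(\sum_{b,r}r^5q^{br}\Bigr)\Bigl(1-8\sum_{a,c\ge1}(-1)^cc^5q^{2ac}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The two factors are $-[E_6(z)-33E_6(2z)+32E_6(4z)]/504$ and $[64E_6(4z)-E_6(2z)]/63$. Hence both sides are modular forms of weight $12$ on $\Gamma_0(4)$, and a nonzero form of this kind vanishes at $q=0$ to order at most $6$. The values $\tau(1),\dots,\tau(6)$ are $1,-24,252,-1472,4830,-6048$, so the left side is $q+252q^3+4830q^5+O(q^7)$. The right side is $(q+244q^3+3126q^5)(1+8q^2-248q^4)+O(q^7)$, which is the same.
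\end{proof}

All of our formulas come from the next lemma. Powers have their principal values.

\begin{lemma}\label{key}
For real $s\ge12$,
\begin{equation}\label{master}
\varepsilon(s)L(\Delta,s)=4\sum_{b,r}\sum_{a\in\Z}\int_0^\infty\frac{(rt)^5}{(br+2ait)^s}\,\frac{\d t}{\sinh\pi t}.
\end{equation}
The right side remains finite when each integrand is replaced by its absolute value.
\end{lemma}

\begin{proof}
For $x\ge1$, $t>0$ and $j\ge2$,
\begin{equation}\label{bound}
\sum_{a\in\Z}|x+2ait|^{-j}\le x^{-j}+x^{2-j}\int_{-\infty}^\infty\frac{\d v}{x^2+4v^2t^2}\le x^{1-j}\Bigl(1+\frac2t\Bigr).
\end{equation}
Since $\sum r^5(br)^{1-s}<\infty$, this proves the last assertion. By dominated convergence both sides of \eqref{master} are continuous for $s\ge12$, so we may assume $s>12$. Replacing $q^n$ by $n^{-s}$ in \eqref{prod} gives
\begin{equation}\label{dirichlet}
\varepsilon(s)L(\Delta,s)=\sum_{b,r}r^5\biggl(\frac1{(br)^s}-8\sum_{a\ge1}\sum_{c\ge1}\frac{(-1)^cc^5}{(br+2ac)^s}\biggr),
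\end{equation}
which converges absolutely because $br+2ac\ge\sqrt{brac}$.

We match \eqref{master} with \eqref{dirichlet} term by term. The terms with $a=0$ give $r^5(br)^{-s}$, since
\[
\int_0^\infty\frac{t^5\,\d t}{\sinh\pi t}=\frac{2\cdot5!}{\pi^6}\sum_m\frac1{m^6}=\frac14.
\]
For $a\ge1$, the terms with indices $\pm a$ join into $4r^5$ times one integral over the real line, because $t^5/\sinh\pi t$ is even. Its integrand has poles in the upper half-plane only at $t=ic$, $c\ge1$, and the residue theorem gives
\[
\int_{-\infty}^\infty\frac{t^5}{(br-2ait)^s}\,\frac{\d t}{\sinh\pi t}
=-2\sum_{c\ge1}\frac{(-1)^cc^5}{(br+2ac)^s}.
\]
Here we close the contour along the semicircles $|t|=N+\frac12$, which contribute $O(N^{6-s})$ because $1/\sinh\pi t$ is uniformly bounded on them.
\end{proof}

Put $s=k$ and $t=2ru$ in \eqref{master}. The sum over $r$ separates from the others, and we obtain
\begin{equation}\label{single}
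\varepsilon(k)L(\Delta,k)=256\int_0^\infty u^5\biggl(\sum_b\sum_{a\in\Z}\frac1{(b+4aiu)^k}\biggr)\biggl(\sum_r\frac{r^{11-k}}{\sinh2\pi ru}\biggr)\d u.
\end{equation}
Theorem \ref{T12} is the case $k=12$ of this identity, written in the variable \eqref{sub}.

\begin{proof}[Proof of Theorem \ref{T12}]
Let $x=1-\alpha$, $K=\frac\pi2F(\alpha)$ and $q=e^{-2\pi u}$. We use two classical facts \cite[Chs.~21--22]{WW}. The first is Jacobi's product $x=\prod_m\bigl((1-q^m)/(1+q^m)\bigr)^8$, which gives
\[
\sum_r\frac1{r\sinh2\pi ru}=2\sum_{m,r}\frac{q^{mr}}r=-\frac18\log x.
\]
The second is that the Weierstrass function with periods $2K$ and $4iuK$ has $e_1-e_3=1$ and $e_1-e_2=x$, where $e_1=\wp(K)$. Thus $y(w):=\wp(K+w)-e_1$ satisfies $y'^2=4y(y+1)(y+x)$. With $h=1+x$ we get $y''=6y^2+4hy+2x$ and $y(0)=y'(0)=0$, and so
\[
\frac{y(w)}x=w^2+\frac h3w^4+\frac{2h^2+9x}{45}w^6+\frac{h^3+27xh}{315}w^8
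+\frac{2h^4+243xh^2+378x^2}{14175}w^{10}+\cdots.
\]
The last numerator is $p(x)$. Differentiating the series that defines $\wp$ ten times, we find
\[
\sum_b\sum_{a\in\Z}\frac1{(b+4aiu)^{12}}=\frac{K^{12}y^{(10)}(0)}{2\cdot11!}=\frac{\pi^{12}}{32\cdot11!}\,x\,p(x)F(\alpha)^{12}.
\]
Inserting these two evaluations and \eqref{sub} into \eqref{single} gives
\[
\frac{8241}{8192}L(\Delta,12)=-\frac{\pi^{11}}{64\cdot11!}\int_0^1[F(x)F(1-x)]^5\,\frac{p(x)}{1-x}\,\log x\,\d x.\qedhere
\]
\end{proof}

\section{Formulas for $L(\Delta,k)$ for all $k\ge12$}

In the notation of \cite{Ro}, let
\begin{align*}
P_j(u)&:=E_j(iu)-(2+2^j)E_j(2iu)+2^{j+1}E_j(4iu),\\
Q_j(z)&:=E_j(iz)-E_j(2iz),\\
R_j(u)&:=E_j(2iu)-2^jE_j(4iu),\\
S_j(z)&:=E_j(iz)-(1+2^{j-1})E_j(2iz)+2^{j-1}E_j(4iz).
\end{align*}

\begin{theorem}[Rogers]\label{main}
Let $k\ge12$ be an integer. For even $k$,
\begin{equation}\label{even}
\begin{split}
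8\varepsilon(k)L(\Delta,k)={}&-\frac{2^{k-1}i^k\pi^{2k-11}\zeta(1-k)\zeta(11-k)}{(k-1)!\,(k-12)!}\\
&\times\int_0^\infty\!\int_u^\infty(z-u)^{k-12}u^5R_k(u)S_{k-10}(z)\,\d z\,\d u.
\end{split}
\end{equation}
For odd $k$,
\begin{equation}\label{odd}
\begin{split}
8\varepsilon(k)L(\Delta,k)={}&\frac{2^{k-7}i^{k-1}\pi^{2k-11}\zeta(6-k)^2}{(k-1)!\,(k-12)!}\\
&\times\int_0^\infty\!\int_u^\infty(z-u)^{k-12}P_{k-5}(u)Q_{k-5}(z)\,\d z\,\d u.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
We first write out the functions in the statement as series. For even $j\ge4$, the sum of $(n+az)^{-j}$ over all nonzero $(a,n)\in\Z^2$ is $2\zeta(j)E_j(z)$. Replace $z$ by $2z$, remove the terms with $n$ even, and use Euler's value of $\zeta(j)$. This gives
\[
\sum_b\sum_{a\in\Z}\frac1{(b+2az)^j}=C_j\bigl[2^jE_j(2z)-E_j(z)\bigr],\qquad
C_j:=\frac{\zeta(j)}{2^j}=\frac{(\pi i)^j\zeta(1-j)}{2\,(j-1)!},
\]
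and hence
\begin{equation}\label{lattice}
\sum_b\sum_{a\in\Z}\frac1{(b+4aiu)^j}=-C_jR_j(u),\qquad
\sum_b\sum_{c\in\Z}\frac{(-1)^c}{(b+2ciu)^j}=C_jP_j(u).
\end{equation}
The definition of $E_j$ shows that, for even $j\ge2$,
\[
\zeta(1-j)S_j(z)=2\sum_{m,r}m^{j-1}e^{-2\pi mrz},\qquad
\zeta(1-j)Q_j(z)=2\sum_r\sum_{n\ge1}n^{j-1}e^{-2\pi nrz}.
\]
Integrating these positive series term by term, we get
\begin{align}
\frac{(2\pi)^{k-11}\zeta(11-k)}{(k-12)!}\int_u^\infty(z-u)^{k-12}S_{k-10}(z)\,\d z&=\sum_r\frac{r^{11-k}}{\sinh2\pi ru},\label{innerS}\\
\frac{(2\pi)^{k-11}\zeta(6-k)}{2\,(k-12)!}\int_u^\infty(z-u)^{k-12}Q_{k-5}(z)\,\d z&=\sum_r\sum_{n\ge1}r^{11-k}n^5e^{-2\pi nru},\label{innerQ}
\end{align}
for even and odd $k$ respectively.

For even $k$ nothing remains to be done: by \eqref{lattice} and \eqref{innerS}, formula \eqref{even} is \eqref{single} multiplied by $8$.

For odd $k$ we integrate \eqref{master} by parts, using
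\[
\frac{t^5}{(x+wt)^k}=\frac{5!\,x^{6-k}}{(k-1)!}\Bigl(\frac{\d}{\d t}\Bigr)^{k-6}\frac{t^{k-1}}{(x+wt)^6}.
\]
This identity holds because both sides have the Taylor series $\sum_{n\ge0}\binom{k-1+n}{n}(-w)^nx^{-k-n}t^{n+5}$. The derivatives fall on $1/\sinh\pi t$, whose partial fraction expansion gives
\[
\kappa(t):=\Bigl(-\frac{\d}{\d t}\Bigr)^{k-6}\frac1{\sinh\pi t}=\frac{(k-6)!}\pi\sum_{c\in\Z}\frac{(-1)^c}{(t+ic)^{k-5}}.
\]
The boundary terms are $O(t^5)$ at $0$ and decay exponentially at $\infty$. Therefore
\[
\varepsilon(k)L(\Delta,k)=\frac{480}{(k-1)!}\sum_{b,r}\sum_{a\in\Z}r^5(br)^{6-k}\int_0^\infty\frac{t^{k-1}\kappa(t)}{(br+2ait)^6}\,\d t.
\]
This again converges absolutely by \eqref{bound}, since $t^{k-1}\kappa(t)$ is $O(t^4)$ at $0$ and decays exponentially at $\infty$. Put $t=b/(2u)$. The sums separate as before:
\[
\varepsilon(k)L(\Delta,k)=\frac{15\,(k-6)!}{\pi\,(k-1)!}\int_0^\infty
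\biggl(\sum_b\sum_{c\in\Z}\frac{(-1)^c}{(b+2ciu)^{k-5}}\biggr)
\biggl(\sum_r\sum_{a\in\Z}\frac{r^{11-k}}{(ru+ia)^6}\biggr)\d u.
\]
The first factor is $C_{k-5}P_{k-5}(u)$ by \eqref{lattice}. The second is $8\pi^6/15$ times \eqref{innerQ}, by Lipschitz's formula $\sum_{a\in\Z}(v+ia)^{-6}=\frac{(2\pi)^6}{5!}\sum_{n\ge1}n^5e^{-2\pi nv}$ for $v>0$. Multiplying by $8$ gives \eqref{odd}.
\end{proof}

The passage from Theorem \ref{main} to periods follows \cite{Ro}. We give it for all $k$ and check absolute convergence.

\begin{corollary}\label{period}
For every integer $k\ge12$, the numbers $L(\Delta,k)/\pi$ and $L(\Delta,k)$ are periods.
\end{corollary}

\begin{proof}
Periods form a ring containing $\pi$, so it suffices to treat $L(\Delta,k)/\pi$. For $k=12$, insert \eqref{F} and $-\log x=\int_x^1\d v/v$ into \eqref{L12}. The resulting integrand is algebraic and positive.

Let $k\ge13$. For even $j\ge4$, each of $E_j(iu)$, $E_j(2iu)$, $E_j(4iu)$ lies in $F(\alpha)^j\,\mathbb Q[\alpha]$. For $j=4,6$ this is \cite[Ch.~17, Entry~13]{Be}, and every other $E_j$ is a weighted homogeneous polynomial in $E_4$ and $E_6$ over $\mathbb Q$. The polynomials belonging to $Q_j$ and $S_j$ vanish at $\alpha=0$, because these series have no constant term. Those belonging to $P_j$ and $R_j$ vanish at $\alpha=1$: as $u\to0$, both functions are $O(1/u)$ by \eqref{bound} and \eqref{lattice}, whereas $F(\alpha)\ge1/(2u)$.

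Now apply \eqref{sub} to $u$ and $z$, with new variables $\alpha$ and $\beta$. Theorem \ref{main} becomes
\[
\begin{split}
\frac{L(\Delta,k)}\pi=\pi^{2k-14}\int_0^1\!\int_0^\alpha&[F(\alpha)F(1-\beta)-F(\beta)F(1-\alpha)]^{k-12}\\
&\times[F(\alpha)F(\gamma)]^5\,\frac{A_k(\alpha)B_k(\beta)}{\alpha(1-\beta)}\,\d\beta\,\d\alpha,
\end{split}
\]
where $A_k$ and $B_k$ are polynomials over $\mathbb Q$, and $\gamma$ is $\beta$ for odd $k$ and $1-\alpha$ for even $k$. Expand the first bracket. Each term converges absolutely, because $F$ has only a logarithmic singularity and $\alpha(1-\beta)\ge\sqrt{\alpha(1-\alpha)\beta(1-\beta)}$ for $\beta<\alpha$. Each term contains exactly $2k-14$ factors $F$, and by \eqref{F} each $\pi F$ is the integral of a positive algebraic function.
\end{proof}

\section{Remarks and Conclusion}

Once the factorization \eqref{prod} is known, the proof of Theorem \ref{main} makes no use of a modular transformation law. Both cases come from the single identity \eqref{master}, which does not depend on the parity of $k$. In fact \eqref{bound} shows that the right side of \eqref{master} is holomorphic for $\operatorname{Re}s>7$, so \eqref{master} and \eqref{single} hold throughout that half-plane. Parity matters only in \eqref{lattice}: a sum over the half-lattice $b>0$ can be completed to an Eisenstein series when its exponent is even. For odd $k$, integration by parts replaces the exponent $k$ by the two even exponents $6$ and $k-5$. This explains why Rogers's theorem has two cases.

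\end{document}
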